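\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newcounter{thmMaincounter}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\newtheorem{theoremM}[thmMaincounter]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem{remark}[formula]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\def\k{\mathbf k}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\inv}{inv}
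\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the homology of unitriangular groups and of their Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the group of integral unitriangular $n\times n$ matrices and its Lie ring have isomorphic homology at a prime $p$ if and only if $n\le p+2$, hence over $\Z$ if and only if $n\le 4$.
The obstruction is an additive functor of weight $p$ in the homology of a nilpotent Lie ring, on which a unipotent matrix acts nontrivially while its logarithm acts by zero.
A similar comparison of actions shows that a free nilpotent group of rank at least $3$ and class at least $7$ does not have the integral homology of the free nilpotent Lie ring.
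\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated nilpotent group, with a central filtration whose quotients are torsion-free, and let $\g$ be the associated graded Lie ring. We say that $G$ \emph{satisfies comparison} over a ring $\k$ if $H_*(G;\k)$ and $H_*(\g;\k)$ are isomorphic as graded $\k$-modules. We ask for neither naturality nor compatibility with products. When comparison holds, the homology of $G$ can be read off from the Chevalley--Eilenberg complex $\Lambda^*\g$, which is finite and explicit.

The two classical test cases are the group $U_n$ of upper triangular integral $n\times n$ matrices with ones on the diagonal, whose Lie ring $\uu_n$ consists of the strictly upper triangular matrices, and the free nilpotent groups. Both satisfy comparison over $\Q$ by Nomizu's theorem~\cite{No}, and $H_*(\uu_n;\Q)$ is known from the work of Bott and Kostant~\cite{Bo,Ko}. Lambe and Priddy~\cite{LP} extended Nomizu's theorem to subrings of $\Q$ in which enough small primes are inverted. Dwyer~\cite{Dw} computed the homology of $U_n$ at all primes $p\ge n-1$, where it has no torsion and agrees with that of $\uu_n$. At smaller primes the homology of $\uu_n$ does have torsion~\cite{UGA,LV}, and these results leave open whether the group has the same torsion, that is, whether any prime needs to be inverted at all.

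In this article we answer this question for every $n$ and every $p$. We first show that comparison survives the appearance of torsion (see theorem~\ref{thm:small}, which also gives the degrees).

\begin{theoremM}\label{thmm:small}
Let $p$ be a prime and let $n\le p+2$. Then $U_n$ satisfies comparison over $\Zp$. For $n=p+2$, the torsion subgroup of $H_*(U_n;\Zp)$ is elementary abelian of rank $(p+2)!/12$.
\end{theoremM}

The proof rests on a complete computation of $H_*(\uu_{p+2};\Zp)$, by an exchange argument modelled on Demazure's proof of Bott's theorem~\cite{De}. One size further, comparison breaks down. We prove the following result in theorem~\ref{thm:large}.

\begin{theoremM}\label{thmm:large}
Let $p$ be a prime and let $n\ge p+3$. Then
\[
\dim H_k(U_n;\F_p)<\dim H_k(\uu_n;\F_p)\qquad\text{for } k=2p-1,\ 2p,\ 2p+1 .
\]
\end{theoremM}

Thus, for $n\ge3$, the group $U_n$ satisfies comparison over a subring $\k\subset\Q$ exactly when $(n-3)!$ is invertible in $\k$. Over $\Z$ this means $n\le 4$.

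The obstruction behind theorem~\ref{thmm:large} resembles one found by Solomadin and Touz\'e~\cite{ST}. An abelian group satisfies comparison for trivial reasons, but they show that at a prime $p$ its chains cannot be identified with its homology \emph{naturally}. Their obstruction comes from the Verschiebung, which maps a functor of weight $p$ onto an additive functor. No tensor product of reduced functors admits such a map, by Pirashvili's lemma. Like them, we play weight $p$ against additivity, here to obtain a difference of Betti numbers. Removing the $(1,2)$ entry from $\uu_{p+3}$ leaves the value at $V=\Z^2$ of a functor $V\mapsto\n(V)$ to Lie rings. We find in $H_*(\n(V);\F_p)$ a direct summand which has weight $p$ and is nevertheless additive in $V$. By additivity the matrix $1+e_{12}$ acts nontrivially on it, and because of its weight the derivation $e_{12}$ acts by zero. The Wang sequences of the group and of the Lie ring then give different answers.

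In section~\ref{sec:app} we apply the same criterion to free nilpotent groups. Comparison over $\Z$ is known for them in class $2$, by Kuz'min and Semenov~\cite{KS}, and in homological degrees at most $3$, by Igusa and Orr~\cite{IO}. It does not hold in general (see theorem~\ref{thm:free}).

\begin{theoremM}\label{thmm:free}
Let $p$ be a prime, $r\ge 3$ and $c\ge 2p^2-1$. The free nilpotent group of rank $r$ and class $c$ has smaller total mod $p$ homology than the free nilpotent Lie ring of the same rank and class. In particular, comparison over $\Z$ fails whenever $r\ge3$ and $c\ge 7$.
\end{theoremM}

Unlike the bound for $U_n$, this one is not claimed to be sharp: we do not decide the cases $3\le c\le 6$, nor the case of rank $2$.

We end by situating these results among earlier ones. The spectral sequence relating $G$ and $\g$ is classical; see~\cite{CP} for an integral comparison of the two cochain complexes. For $n\le p+1$, theorem~\ref{thmm:small} is Dwyer's theorem, whose Lie algebra side is also contained in~\cite{FP,PT}. Nonzero differentials at every prime are known for other semidirect products, with abelian kernel~\cite{To}. To our knowledge, the case $n=p+2$ of theorem~\ref{thmm:small} for general $p$, and theorems~\ref{thmm:large} and~\ref{thmm:free}, are new. The groups $U_4$ and $U_5$ are small enough for machine computation, and we claim no priority for these two cases.

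\section{Definitions and basic facts on filtered groups}\label{sec:def}

Throughout, $p$ is a fixed prime. For a Lie ring $\g$ which is free of finite rank over $\Z$, we denote by $H_*(\g;\k)$ the homology of the Chevalley--Eilenberg complex $\Lambda^*\g\otimes\k$. For a group or a Lie ring, $b_k$ denotes the dimension of $H_k(-;\F_p)$. The cone of a chain map $X\to Y$ is $Y\oplus X[1]$, where $[1]$ raises degrees by one.

\subsection{The spectral sequence of a filtered group}

\begin{definition}
A \emph{filtered group} is a finitely generated group $G$ with subgroups $G=G_1\supset G_2\supset\cdots$, trivial from some index on, such that $[G_i,G_j]\subset G_{i+j}$ and every $G_i/G_{i+1}$ is torsion-free. Its Lie ring is $\gr G=\bigoplus_i G_i/G_{i+1}$. The induced grading of $\Lambda^*\gr G$ is called the \emph{height}.
\end{definition}

The next result is well known. We include a proof, since we need both its convergence over $\Z$ and its naturality.

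\begin{proposition}\label{pr:ss}
Let $G$ be a filtered group and $\g=\gr G$. For every commutative ring $\k$ there is a spectral sequence
\[
E^1=H_*(\g;\k)\ \Rightarrow\ H_*(G;\k)
\]
of a finitely filtered complex, in which $d^r$ lowers the homological degree by $1$ and raises the height by $r$. It is natural in $\k$ and for homomorphisms preserving the filtrations.
\end{proposition}

\begin{proof}
Let $R=\Z[G]$, and let $F^w$ be the ideal generated by the products $(h_1-1)\cdots(h_l-1)$ with $h_i\in G_{j_i}$ and $\sum j_i\ge w$. Let $g_1,\dots,g_m\in G$ lift a homogeneous basis of $\g$, of heights $w_1\le\dots\le w_m$. We use the theorem of Jennings and Hall (\cite{Je}, \cite[\S7]{Ha}; see also~\cite{Qu}): the monomials $(g_1-1)^{a_1}\cdots(g_m-1)^{a_m}$ with $\sum a_iw_i<w$ form a $\Z$-basis of $R/F^w$, so that $\gr R$ is the enveloping ring of $\g$.

Give the normalized bar complex $B=\bigoplus_k (F^1)^{\otimes k}$ the tensor filtration. Then $\gr B$ is the bar complex of the enveloping ring. Its homology is $H_*(\g;\Z)$, which vanishes in heights above $w_0=\sum w_i$. Hence $B/F^{w+1}B\to B/F^wB$ is a quasi-isomorphism for $w>w_0$. It suffices to prove that $B\to B/F^wB$ is one too, for then $(B/F^wB)\otimes\k$ is the required filtered complex.

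For an abelian group $A$, put $P_A=\colim_w\Hom(R/F^w,A)$. The element $g_m$ is central, and multiplication by $g_m-1$ maps the monomials above injectively to monomials. So $g_m-1$ is surjective on $P_A$, and its kernel is the corresponding module for $G/\langle g_m\rangle$. By the Hochschild--Serre spectral sequence and induction on $m$, we get $H^i(G;P_A)=0$ for $i>0$.

The contracting homotopy of the bar resolution $R\otimes B$ preserves the filtration. Therefore the complex $\colim_w\Hom((R\otimes B)/F^w,A)$ is a resolution of $A$. Its terms are direct sums of copies of $P_A$, and they are acyclic because $G$ is of type $FP_\infty$. Taking invariants, we find that $H^*(B/F^wB;A)\to H^*(B;A)$ is bijective for $w>w_0$. The case $A=\Q/\Z$ gives the claim.
\end{proof}

We write $\Delta_k(G)=b_k(\gr G)-b_k(G)$. Since the spectral sequence of a retract is a direct summand, we obtain the following.

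\begin{corollary}\label{cor:retract}
We have $\Delta_k(G)\ge0$. If $G'$ is a retract of $G$ in the category of filtered groups, then $\Delta_k(G)\ge\Delta_k(G')$.
\end{corollary}

\subsection{Extensions by an infinite cyclic group}

For an endomorphism $T$ of a finite-dimensional vector space, let $\nu(T)$ be the dimension of its kernel, which is also that of its cokernel. This number does not increase on passing to a $T$-stable subspace or quotient, and it is subadditive in short exact sequences.

\begin{definition}
An \emph{$(e,g)$-module} is a finite-dimensional graded $\F_p$-vector space $M$ with an endomorphism $e$ of degree $1$ and an endomorphism $g$ of the form $1+e+(\text{terms of degree}\ge2)$. We refer to this grading as the \emph{level}. The \emph{defect} of $M$ is
\[
\delta(M)=\nu(e)-\nu(g-1).
\]
\end{definition}

If $(g-1)v=0$, then the component of lowest level of $v$ is killed by $e$. Hence $\delta(M)\ge0$. The defect is additive, so it is at least the defect of any direct summand. Tensor products and exterior powers of $(e,g)$-modules are $(e,g)$-modules, where $g$ acts diagonally and $e$ acts as a derivation.

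\begin{proposition}\label{pr:criterion}
Let $N$ be a filtered group with Lie ring $\n$, let $g$ be an automorphism of the filtered group $N$, and let $e$ be a derivation of $\n$. Assume that the Lie ring $\n$ has a grading, called level, for which $e$ has degree $1$ and $g$ acts as $1+e+(\text{terms of degree}\ge 2)$. Then
\[
b_k(\n\rtimes_e\Z)-b_k(N\rtimes_g\Z)\ \ge\ \delta\big(H_k(\n;\F_p)\big)+\delta\big(H_{k-1}(\n;\F_p)\big).
\]
\end{proposition}

\begin{proof}
By the Wang sequences, $b_k(\n\rtimes_e\Z)$ is the sum of the numbers $\nu(e)$ on $H_j(\n;\F_p)$ for $j=k,k-1$, and $b_k(N\rtimes_g\Z)$ is the sum of the numbers $\nu(g-1)$ on $H_j(N;\F_p)$ for $j=k,k-1$. By proposition~\ref{pr:ss}, $H_j(N;\F_p)$ has a $g$-stable filtration whose associated graded space is a subquotient of $H_j(\n;\F_p)$. So $\nu(g-1)$ on $H_j(N;\F_p)$ is at most $\nu(g-1)$ on $H_j(\n;\F_p)$.
\end{proof}

\subsection{Weights and tournaments}\label{subsec:tour}

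We filter $U_n$ by the subgroups of matrices whose $(i,j)$ entry vanishes for $0<j-i<w$. Then $\gr U_n=\uu_n$, with basis the matrix units $e_{ij}$, $i<j$. The element $e_{ij}$ has height $j-i$ and \emph{weight} $\epsilon_i-\epsilon_j\in\Z^n$.

A monomial of $\Lambda^*\uu_n$ determines a tournament on $\{1,\dots,n\}$: for $i<j$, the vertex $i$ beats $j$ if $e_{ij}$ is a factor, and $j$ beats $i$ otherwise. The \emph{score vector} $s=(s_1,\dots,s_n)$, which counts the wins of each vertex, is the weight of the monomial plus $(0,1,\dots,n-1)$. Each term of the differential reverses a cyclic triangle. We get a decomposition of complexes
\[
\Lambda^*\uu_n\otimes\Zp=\bigoplus_s C(s),
\]
indexed by the $s\in\Z^n$ with sum $\binom n2$. The height is constant on $C(s)$, and it increases when two entries of $s$ are interchanged so as to put the larger one first. Let $\inv(s)$ be the number of pairs $i<j$ with $s_i>s_j$.

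\begin{definition}
The vector $s$ is \emph{transitive} if it is a rearrangement of $(0,1,\dots,n-1)$. It is \emph{special} if $n=p+2$ and $s$ is a rearrangement of $(1,\,1,2,\dots,p,\,p)$. The \emph{pattern} of a special vector is the subsequence formed by its four entries equal to $1$ or $p$. A special vector is \emph{alternating} if its pattern is $(p,1,p,1)$ or $(1,p,1,p)$. We put $d(s)=\inv(s)$ in the first case and $d(s)=\inv(s)+1$ in the second.
\end{definition}

A transitive vector is the score vector of exactly one tournament. In this case $C(s)$ is a copy of $\Zp$ in degree $\inv(s)$.

\section{Comparison results for small unitriangular groups}\label{sec:small}

This section is devoted to the following precise form of theorem~\ref{thmm:small}.

\begin{theorem}\label{thm:small}
Let $n\le p+2$. Let $r_k$ be the number of permutations of $n$ letters with $k$ inversions, and let $t_k$ be the number of alternating vectors $s\in\Z^n$ with $d(s)=k$. Then
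\[
H_k(U_n;\Zp)\cong H_k(\uu_n;\Zp)\cong \Zp^{\,r_k}\oplus(\Z/p)^{t_k}.
\]
\end{theorem}

For $n=p+2$ there are $(p+2)!/4$ special vectors, and one third of them are alternating. This gives the rank stated in the introduction.

\begin{example}
For $p=2$ the alternating vectors are $(1,2,1,2)$ and $(2,1,2,1)$, so the torsion of $H_*(U_4;\Z)$ consists of one copy of $\Z/2$ in each of the degrees $2$ and $3$. The $3$-torsion of $H_k(U_5;\Z)$ has rank $2,3,3,2$ for $k=3,4,5,6$.
\end{example}

The second isomorphism of the theorem is contained in the next proposition, which will also be the main input of section~\ref{sec:large}.

\begin{proposition}\label{pr:lie}
Let $n\le p+2$. If $s$ is alternating, then the homology of $C(s)$ is $\Z/p$, placed in degree $d(s)$. If $s$ is neither transitive nor alternating, then $C(s)$ is acyclic.
\end{proposition}

\subsection{Exchanging two adjacent scores}

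\begin{lemma}\label{lm:exchange}
Let $n\le p+2$, assume that $s_i\ge s_{i+1}$, and let $s'$ be obtained from $s$ by exchanging these two entries. There is a distinguished triangle
\[
C(s')\to K\to C(s)\to C(s')[1]
\]
with the following properties.
\begin{enumerate}
\item[(1)] The complex $K$ is acyclic unless $n=p+2$ and $(s_i,s_{i+1})=(p,1)$.
\item[(2)] In that case, let $t\in\Z^p$ be obtained from $s$ by deleting the two entries and subtracting $1$ from the others. Then $K$ is a shift of the cone of multiplication by $p$ on $C(t)$.
\item[(3)] If moreover $t$ is transitive, the homology of $K$ is $\Z/p$ in degree $\inv(\hat s)-1$, where $\hat s$ is obtained from $s$ by replacing $(s_i,s_{i+1})$ with $(p+1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\m\subset\uu_n$ be the ideal spanned by the matrix units other than $e_{i,i+1}$. The group $SL_2(\Z)$ and its Lie ring act on $\m$ through the indices $i,i+1$. Put $e=\ad e_{i,i+1}$, $f=\ad e_{i+1,i}$ and $h=[e,f]$.

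Monomials of $\Lambda^*\m$ are tournaments in which the game between $i$ and $i+1$ is not played. Let $M\subset\Lambda^*\m\otimes\Zp$ be the subcomplex in which every other vertex $j$ has score $s_j$. It is stable under both actions. If $i$ and $i+1$ have $a$ and $b$ wins in a monomial of $M$, then $a+b=s_i+s_{i+1}-1$, and $h$ multiplies the monomial by $a-b$. Let $M_k$ be the subcomplex on which $h=k$. Since $0\le a,b\le n-2$, we have $M_k=0$ for $|k|>n-2$.

Put $k=s_i-s_{i+1}-1\ge-1$. Sorting the monomials of $C(s)$ according to the presence of $e_{i,i+1}$ gives
\[
C(s)\cong\cone(e\colon M_k\to M_{k+2}).
\]
In the same way $C(s')$ is the cone of $e\colon M_{-k-2}\to M_{-k}$, and the Weyl element of $SL_2(\Z)$ identifies it with the cone of $f\colon M_{k+2}\to M_k$. The octahedral axiom now gives the triangle, with
\[
K=\cone(ef\colon M_{k+2}\to M_{k+2}).
\]

Decompose $M\otimes\Q$ into irreducible $\mathfrak{sl}_2$-modules. One of highest weight $\lambda$ meets $M_{k+2}\otimes\Q$ only if $\lambda=k+2j$ with $j\ge1$, and then $ef$ acts on the intersection by $j(\lambda-j+1)$. We have
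\[
1\le j\le\lambda-j+1\le\lambda\le n-2\le p .
\]
So this eigenvalue is a unit of $\Zp$ unless $j=1$ and $\lambda=n-2=p$. This exception forces $k+2=p$ and $M_p\ne0$, hence $(a,b)=(p,0)$ on $M_p$, and $(s_i,s_{i+1})=(p,1)$. In all other cases $ef$ is invertible, which proves~(1).

In the exceptional case $eM_p=0$, so $ef=h=p$ on $M_p$. In a monomial of $M_p$ the vertex $i$ wins all its games and $i+1$ loses all its games. No cyclic triangle contains either of them, so $M_p$ is a shift of $C(t)$. This proves~(2). If $t$ is transitive, $M_p$ is spanned by a single monomial. Its product with $e_{i,i+1}$ has the transitive score vector $\hat s$, hence degree $\inv(\hat s)$. This proves~(3).
\end{proof}

\subsection{Proof of proposition~\ref{pr:lie}}

Call an exchange of adjacent entries \emph{regular} if the complex $K$ of lemma~\ref{lm:exchange} is acyclic. It then gives $C(s)\simeq C(s')[1]$. The exchange of two equal entries is always regular, and $s'=s$ in this case. Since $C(s)$ is bounded, it follows that $C(s)$ is acyclic whenever $s$ has two equal adjacent entries.

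Assume that $n\le p+1$. All exchanges are regular, so $C(s)$ is acyclic as soon as $s$ has a repeated entry. If the entries are distinct and $C(s)\neq0$, they lie between $0$ and $n-1$, so $s$ is transitive. This settles the case $n\le p+1$.

Assume now that $n=p+2$. By lemma~\ref{lm:exchange}(2) and the case just treated, an exchange can fail to be regular only if $(s_i,s_{i+1})=(p,1)$ and $t$ is transitive. Then $s$ is special. So the previous argument applies to all vectors that are not special.

Two special vectors with the same pattern are connected by regular exchanges of distinct entries, each of which changes $\inv$ by one. Hence the homology of $C(s)[-\inv(s)]$ depends only on the pattern. A pattern which is not alternating has two equal consecutive terms. It is therefore the pattern of a vector with two equal adjacent entries, and the homology vanishes.

For the alternating patterns we apply lemma~\ref{lm:exchange} with $i=1$ to the pairs
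\[
s=(p,1,p,1,\dots),\ s'=(1,p,p,1,\dots)\qquad\text{and}\qquad s=(p,1,1,p,\dots),\ s'=(1,p,1,p,\dots),
\]
where the dots stand for $2,\dots,p-1$. In both cases $\inv(\hat s)=\inv(s)+1$, so the homology of $K$ is $\Z/p$ in degree $\inv(s)$. In the first case $C(s')$ is acyclic, so $C(s)\simeq K$. In the second case $C(s)$ is acyclic, so $C(s')\simeq K$, and $\inv(s)=\inv(s')+1$. These are the degrees claimed. \qed

\subsection{Proof of theorem~\ref{thm:small}}

The next lemma uses scaling endomorphisms, a device which goes back to Lieberman (see~\cite{Sa}).

\begin{lemma}\label{lm:degenerate}
For $n\le p+2$, the spectral sequence of $U_n$ degenerates at $E^1$ for $\k=\Zp$ and for $\k=\F_p$.
\end{lemma}

\begin{proof}
We treat $\k=\Zp$ first and $\k=\F_p$ afterwards. Suppose that there is a first nonzero differential, and choose a nonzero component
\[
\partial\colon H_k(C(s)\otimes\k)\to H_{k-1}(C(t)\otimes\k).
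\]
The height of $t$ is greater than that of $s$.

Let $m\ge2$ be an integer whose class generates $\F_p^\times$. For $1\le l<n$, multiplying the entries $(i,j)$ with $i\le l<j$ by $m$ is an endomorphism of the filtered group $U_n$. It acts on $C(s)$ by $m^{\lambda_l(s)}$, where $\lambda_l(s)=\sum_{i\le l}(s_i-i+1)$. By naturality, $\partial$ is killed by all the integers $m^{\lambda_l(s)}-m^{\lambda_l(t)}$. None of them can be prime to $p$, so
\begin{equation}\label{eq:cong}
s_i\equiv t_i\pmod{p-1}\qquad\text{for all } i.
\end{equation}
One of these integers is nonzero, because $s\ne t$. For $\k=\Zp$ the image of $\partial$ is therefore torsion, and $t$ is alternating by proposition~\ref{pr:lie}. For $\k=\F_p$, the classes with transitive score vector are reductions of classes over $\Zp$, which we then know to be permanent cycles. So $s$ is alternating. In both cases $n=p+2$.

Let $p$ be odd. A special vector has four entries congruent to $1$ modulo $p-1$, while a transitive one has two. So $s$ and $t$ are both alternating. By~\eqref{eq:cong} they have the entries $2,\dots,p-1$ in the same places. Comparing heights, we see that $s$ has pattern $(1,p,1,p)$ and $t$ has pattern $(p,1,p,1)$. Thus $t$ is obtained from $s$ by two transpositions, each of which increases $\inv$. Proposition~\ref{pr:lie} now gives
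\[
k\le d(s)+1=\inv(s)+2\le\inv(t)=d(t)\le k-1,
\]
a contradiction.

Let $p=2$, so that $n=4$. The transitive vectors with $0,1,\dots,6$ inversions have heights in
\[
\{0\},\quad\{1\},\quad\{2,3\},\quad\{4,5,6\},\quad\{7,8\},\quad\{9\},\quad\{10\}
\]
respectively. The vector $(1,2,1,2)$ has height $4$ and can contribute only in degrees $2$ and $3$. The vector $(2,1,2,1)$ has height $6$ and can contribute only in degrees $3$ and $4$. So no class of degree $k-1$ has greater height than a class of degree $k$, again a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:small}]
By proposition~\ref{pr:lie} and lemma~\ref{lm:degenerate}, $H_k(U_n;\Zp)$ has a finite filtration with associated graded module $\Zp^{\,r_k}\oplus(\Z/p)^{t_k}$. So it has rank $r_k$, and its torsion subgroup has order at most $p^{t_k}$. Lemma~\ref{lm:degenerate} also gives $b_k(U_n)=r_k+t_k+t_{k-1}$. By the universal coefficient theorem and induction on $k$, the torsion subgroup has exactly $t_k$ cyclic factors. Hence it is $(\Z/p)^{t_k}$.
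\end{proof}

\section{A non-comparison result}\label{sec:large}

Our goal in this section is the following theorem.

\begin{theorem}\label{thm:large}
If $n\ge p+3$, then $\Delta_{2p-1}(U_n)\ge1$, $\Delta_{2p}(U_n)\ge2$ and $\Delta_{2p+1}(U_n)\ge1$.
\end{theorem}

Taking the upper left corner of a matrix exhibits $U_{p+3}$ as a filtered retract of $U_n$. By corollary~\ref{cor:retract} we may assume that $n=p+3$. We will apply proposition~\ref{pr:criterion}, and we first describe the summand of the homology that carries the defect.

\subsection{A complex of functors}

Let $W=\Z^{p+1}$ be the module of row vectors, with basis $w_1,\dots,w_{p+1}$. For a free abelian group $V$ of finite rank, define the Lie ring
\[
\n(V)=(V\otimes W)\rtimes\uu_{p+1},\qquad [v\otimes w,X]=v\otimes wX,
\]
in which $V\otimes W$ is an abelian ideal. This is a functor of $V$. We have $\n(\Z)=\uu_{p+2}$, and $\n(\Z^2)$ is the ideal of $\uu_{p+3}$ formed by the matrices with zero $(1,2)$ entry.

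We extend the weight grading of $\uu_{p+1}$ to $\n(V)$ by giving $V\otimes w_j$ the weight $-\epsilon_j$. Let $\Phi(V)$ be the summand of weight $-p\,\epsilon_{p+1}$ in $\Lambda^*\n(V)\otimes\Zp$. Each of its monomials has exactly $p$ factors in $V\otimes W$, so $\Phi$ is a complex of functors homogeneous of degree $p$ in $V$. Accordingly, $\Phi(\Z^m)$ is the direct sum of subcomplexes $\Phi_{a_1,\dots,a_m}$ with $\sum a_i=p$, where $a_i$ counts the factors involving the $i$-th basis vector of $\Z^m$.

The next proposition says that the homology of $\Phi$ is a nonzero \emph{additive} functor of $V$.

\begin{proposition}\label{pr:additive}
The homology of $\Phi(\Z)$ is $\Z/p$, placed in degree $2p-1$. The complex $\Phi_{a_1,\dots,a_m}$ is acyclic unless one of the $a_i$ equals $p$.
\end{proposition}

Its proof is given in section~\ref{subsec:additive}, after we have deduced the theorem from it.

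\subsection{Proof of theorem~\ref{thm:large}}

Let $N\subset U_{p+3}$ be the normal subgroup of matrices with zero $(1,2)$ entry. Let $N_w$ consist of those whose $(i,j)$ entry, for $i<j$, vanishes unless $j-\max(i,2)\ge w$. This makes $N$ a filtered group with Lie ring $\n=\n(\Z^2)$. Let $g$ be conjugation by $1+e_{12}$ and let $e=\ad e_{12}$, so that
\[
U_{p+3}=N\rtimes_g\Z,\qquad \uu_{p+3}=\n\rtimes_e\Z .
\]
The automorphism $g$ preserves the filtration of $N$. It acts on $\n$ as $1+e$, where $e(e_{2j})=e_{1j}$ and $e$ kills the other matrix units. Give the $e_{1j}$ level $1$ and the other matrix units level $0$. Then the hypotheses of proposition~\ref{pr:criterion} hold.

For $k=2p-1$ and $k=2p$, the $(e,g)$-module $H_k(\n;\F_p)$ has the direct summand $M=H_k(\Phi(\Z^2)\otimes\F_p)$. By proposition~\ref{pr:additive},
\[
M=H_k(\Phi_{0,p}\otimes\F_p)\oplus H_k(\Phi_{p,0}\otimes\F_p)
\]
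is the sum of a line of level $0$ and a line of level $p$. As $p\neq1$, the operator $e$ vanishes on $M$. On the other hand, the component $\Phi_{0,p}\to\Phi_{p,0}$ of $g$ replaces every factor $e_{2j}$ by $e_{1j}$, and it is an isomorphism of complexes. So $g-1$ has rank one on $M$, and $\delta(M)=2-1=1$. Proposition~\ref{pr:criterion} gives the three inequalities. \qed

\subsection{Proof of proposition~\ref{pr:additive}}\label{subsec:additive}

Put $\sigma=(1,2,\dots,p,1)\in\Z^{p+1}$. Under the identification $\n(\Z)=\uu_{p+2}$, the complex $\Phi(\Z)$ is the summand of weight $(p,0,\dots,0,-p)$. Its score vector is
\[
(p,\sigma)=(p,1,2,\dots,p,1).
\]
This vector is alternating, with pattern $(p,1,p,1)$, and it has $p+(p-1)$ inversions. So the first assertion follows from proposition~\ref{pr:lie}.

For the second assertion we may assume, by symmetry, that $0<a_1<p$. Write $\Z^m=\Z\oplus V'$, so that $\n(\Z^m)=(V'\otimes W)\rtimes\uu_{p+2}$. Filter $\Phi_{a_1,\dots,a_m}$ by the sum of the indices $j$ over all factors lying in some $V'\otimes w_j$. The terms of the differential which involve such a factor increase this sum, and the other terms preserve it. The associated graded complex is therefore a direct sum of shifts of complexes $C(t)$ with
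\[
t=(a_1,\ \sigma+\tau)\in\Z^{p+2},
\]
where $\tau_j\ge0$ is the number of factors in $V'\otimes w_j$. By proposition~\ref{pr:lie}, it is enough to check that $t$ is neither transitive nor alternating.

All entries of $t$ are positive, so $t$ is not transitive. Suppose that $t$ is special. Its largest entry is $p$, so $\sigma_p+\tau_p=p$. The other entry equal to $p$ is not $a_1$. Hence it is $\sigma_j+\tau_j$ for $j=p+1$ or for some $j<p$. In the first case the two entries equal to $p$ are adjacent. In the second case the entries between them are the $\sigma_l+\tau_l$ with $j<l<p$, and these are at least $l\ge2$. In neither case does an entry $1$ separate them, so $t$ is not alternating. \qed

\begin{example}
For $p=2$ and $n=5$ all of this can be checked by hand. The homology of $\Phi_{2,0}$ is generated by the cycle $z_1=e_{13}\wedge e_{35}\wedge e_{15}$, which has order $2$. The homology of $\Phi_{0,2}$ is generated by $z_2=e_{23}\wedge e_{35}\wedge e_{25}$. The complex $\Phi_{1,1}$ has ranks $1,4,4,1$ in degrees $2,3,4,5$, and its differentials have ranks $1,3,1$ modulo $2$, so it is acyclic. Thus $e[z_2]=0$, whereas $(g-1)[z_2]=[z_1]$.
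\end{example}

\section{Applications}\label{sec:app}

We begin with two direct consequences of the preceding sections.

\begin{corollary}
Let $n\ge3$ and let $\k$ be a subring of $\Q$. Then $U_n$ satisfies comparison over $\k$ if and only if $(n-3)!$ is invertible in $\k$.
\end{corollary}

\begin{proof}
If $(n-3)!$ is invertible, then every prime $p$ which is not a unit of $\k$ satisfies $n\le p+2$. By theorem~\ref{thm:small}, the two finitely generated $\k$-modules in a given degree have the same rank and the same $p$-torsion for all such $p$. Otherwise some prime $p\le n-3$ is not a unit. Comparison over $\k$ would then imply comparison over $\F_p$, contrary to theorem~\ref{thm:large}.
\end{proof}

\begin{corollary}
Let $U$ be the group of integral points of the unipotent radical of a Borel subgroup in a Chevalley group, filtered by the height of roots. If the Dynkin diagram contains a subdiagram of type $A_{p+2}$, then $U$ does not satisfy comparison over $\F_p$. In particular, comparison over $\Z$ fails for every irreducible root system of rank at least $5$.
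\end{corollary}

\begin{proof}
The Levi decomposition of the parabolic subgroup attached to the subdiagram makes $U_{p+3}$ a filtered retract of $U$. Apply corollary~\ref{cor:retract} and theorem~\ref{thm:large}. Every connected Dynkin diagram of rank at least $5$ contains $A_4$.
\end{proof}

We now turn to free nilpotent groups. Let $G_{r,c}$ be the free nilpotent group of rank $r$ and class $c$, filtered by its lower central series. By the theorem of Magnus and Witt, $\gr G_{r,c}$ is the free nilpotent Lie ring $L_{r,c}$ of the same rank and class, and it is torsion-free~\cite[Chapter~5]{MKS}.

For $t\ge1$, let $J_t$ be the $(e,g)$-module $\F_p[X]/(X^t)$, where $e=X$ and $g=1+X$. In the rest of this section $q=p^2$. The defect will again come from a functor of weight $p$, this time the exterior power $\Lambda^p$. For $p=2$, the Jordan types occurring in the next lemma are known explicitly; see~\cite{Kor}.

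\begin{lemma}\label{lm:jordan}
There is an integer $t$ with $1\le t<q$ such that $\delta(\Lambda^pJ_q\otimes J_t)>0$.
\end{lemma}

\begin{proof}
Put $M=\Lambda^pJ_q$. The module $J_t$ is self-dual, both for the action of $e$ and for that of $g$. So the kernels of $e$ and of $g-1$ on $M\otimes J_t$ are spaces of homomorphisms from $J_t$ to $M$, and
\[
\delta(M\otimes J_t)=\nu(e^t|_M)-\nu((g-1)^t|_M).
\]
Both $e^q$ and $(g-1)^q$ vanish on $M$. It therefore suffices to show that $e$ and $g-1$ have different Jordan types on $M$.

As a $g$-module, $J_q$ is the regular representation of $\Z/q$. So $M$ is a direct sum of lines indexed by the subsets of $\Z/q$ with $p$ elements, and $g$ permutes these lines. The stabilizer of such a subset has order at most $p$, so each orbit has $p$ or $q$ elements. An orbit spans a cyclic module, that is, a single Jordan block. Thus all Jordan blocks of $g-1$ have size divisible by $p$.

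The operator $e$ is homogeneous, so it has a homogeneous Jordan basis. If all its blocks had size divisible by $p$, the Poincar\'e polynomial of $M$ would vanish at a primitive complex $p$-th root of unity $\zeta$. But its value at $\zeta$ is the coefficient of $u^p$ in
\[
\prod_{a=0}^{q-1}(1+\zeta^au)=\big(1-(-u)^p\big)^p,
\]
which is $\pm p$.
\end{proof}

\begin{theorem}\label{thm:free}
If $r\ge3$ and $c\ge2p^2-1$, then $\sum_k\Delta_k(G_{r,c})>0$.
\end{theorem}

\begin{proof}
By corollary~\ref{cor:retract} we may assume that $r=3$. Denote the free generators of $G=G_{3,c}$, and those of $L=L_{3,c}$, by $x,y,z$. Let $N\subset G$ be the normal subgroup generated by $y$ and $z$, and let $\n\subset L$ be the ideal generated by $y$ and $z$. Then $G=N\rtimes_g\Z$ and $L=\n\rtimes_e\Z$, where $g$ is conjugation by $x$ and $e=\ad x$.

\emph{Step 1: the Lie ring of $N$.} Put $y_a=e^ay$ and $z_a=e^az$ for $a\ge0$, and give these elements length $a+1$. By Lazard's elimination theorem~\cite[Section~0.3]{Re}, $\n$ is the free Lie ring on the $y_a$ and $z_a$, modulo the brackets of total length greater than $c$.

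Filter $N$ by its own lower central series. Send $y_a$ and $z_a$ to the classes $(g-1)^ay$ and $(g-1)^az$ in $N/[N,N]$. These classes are represented by commutators lying in $\gamma_{a+1}G$, and they generate $N/[N,N]$ because $g-1$ is nilpotent. We obtain a surjection of Lie rings $\n\to\gr N$. Its source is torsion-free, and both sides have rank equal to the Hirsch length of $G$ minus one. So it is an isomorphism, and $N$ is a filtered group.

Under this isomorphism, $g$ is the automorphism with $y_a\mapsto y_a+y_{a+1}$ and $z_a\mapsto z_a+z_{a+1}$. Give $y_a$ and $z_a$ level $a$. Then proposition~\ref{pr:criterion} applies, and it remains to prove that $\delta(H_*(\n;\F_p))>0$.

\emph{Step 2: a direct summand of the homology.} The Lie ring $\n$ is bigraded by the degrees $(u,v)$ in $y$ and $z$, and both $g$ and $e$ preserve this bigrading. Put $d=c-q+1$, so that $d\ge2$ and $2d>c$. Decompose
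\[
\n=\n_-\oplus\n_0\oplus\n_+
\]
according to the sign of $\ell=u-(d-1)v$. A nonzero bracket with $\ell=0$ has bidegree $j(d-1,1)$ for some $j\ge1$, hence length at least $jd$. So $j=1$, and $\n_0$ is abelian.

The part of $\Lambda^*\n$ on which $\ell$ takes its largest value is $\det(\n_+)\otimes\Lambda^*\n_0$. It is a direct summand of the complex, compatibly with $e$, $g$ and the level. Its differential is zero. Indeed, take a monomial in a bihomogeneous basis, and consider the bracket of two of its factors which are not both in $\n_0$. This bracket lies in $\n_+$, in a bidegree different from those of the two factors. So it is a combination of other factors of the monomial, and it contributes nothing.

On the line $\det(\n_+)$ we have $g=1$ and $e=0$. Hence $\Lambda^*E$, where $E=\n_0\otimes\F_p$, is a direct summand of the $(e,g)$-module $H_*(\n;\F_p)$, up to a shift of level.

\emph{Step 3: the defect of $\Lambda^*E$.} The brackets $[y_{a_1},[\dots,[y_{a_{d-1}},z_{a_d}]\dots]]$ with $\sum a_i\le c-d=q-1$ form a basis of $\n_0$. Therefore
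\[
E\cong\F_p[X_1,\dots,X_d]/(X_1,\dots,X_d)^q,\qquad e=\sum_iX_i,\qquad g=\prod_i(1+X_i).
\]
For $T=e$ and for $T=g-1$, the monomials of degree less than $q$ in $T,X_2,\dots,X_d$ form a basis of $E$. So the two operators have the same Jordan type on $E$, with one block of size $q-j$ for each monomial of degree $j<q$ in $X_2,\dots,X_d$. In particular every size from $1$ to $q$ occurs.

Let $E'$ be the direct sum of modules $J_t$ with this Jordan type. On an exterior algebra, $\nu(e)$ depends only on the Jordan type of $e$ on the generators, and likewise for $\nu(g-1)$. Hence $\delta(\Lambda^*E)=\delta(\Lambda^*E')$. For every $t<q$, the module $\Lambda^*E'$ has $\Lambda^pJ_q\otimes J_t$ as a direct summand. Its defect is positive by lemma~\ref{lm:jordan}.
\end{proof}

\end{document}
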